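# A short proof of the extended Vassiliev conjecture and of the lower bound for complex $k$-regular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagojević, Cohen, Lück and Ziegler bounded the height of the mod $p$ cohomology of the unordered configuration spaces of $\mathbb R^n$, and deduced a lower bound for complex $k$-regular maps. We give short proofs of both theorems, using a decomposition of configuration space into convex cells and one transfer argument. We use no loop spaces, Dyer–Lashof operations or Hopf algebras, and we assume nothing about the homology of configuration spaces.

## 1. Introduction

Throughout, $p$ is a prime and cohomology has coefficients in $\mathbb F_p$. Let $F(n,k)$ be the space of $k$-tuples of distinct points of $\mathbb R^n$, and let $B(n,k)=F(n,k)/S_k$. A continuous map to $\mathbb C^N$ is *complex $k$-regular* if it sends any $k$ distinct points to linearly independent vectors. Write $\alpha_p(k)$ for the sum of the base-$p$ digits of $k$.

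**Theorem A (extended Vassiliev conjecture).** *Let $n\ge2$, $k\ge1$, and $q=p^t$ with $t\ge1$. Suppose that $n\le q$ if $p=2$, and that $n\le 2q$ if $p$ is odd. Then $x^q=0$ for every $x\in H^{>0}(B(n,k))$.*

**Theorem B.** *Let $p$ be odd, $k\ge 1$, and $d=p^t$ with $t\ge1$. If there is a complex $k$-regular map $\mathbb C^d\to\mathbb C^N$, or merely one $\mathbb R^{2d-1}\to\mathbb C^N$, then*
$$N\ge d\,(k-\alpha_p(k))+\alpha_p(k).$$

These are the main results of Blagojević, Cohen, Lück and Ziegler [BCLZ, Theorems 3.1, 3.2 and 5.3], who state Theorem B for the domain $\mathbb C^d$. The condition $t\ge1$ is implicit in their form of Theorem A. It matters only for $n=2$ and $p$ odd, where it is necessary because $B(2,2)\simeq S^1$.

### Previous work

The real analogue of Theorem B is due to Cohen and Handel [CH] for the plane, and to Chisholm [Ch] when the dimension is a power of two. Vassiliev [V] conjectured Theorem A for $p=2$ and $n=q$.

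The proof of Theorem A in [BCLZ] passes from $B(n,k)$ to $\Omega^n_0S^n$ and then to $\Omega^\infty\Sigma^\infty B(n,p)$. This uses group completion, Cohen's computation of the homology of iterated loop spaces [Co], the Kahn–Priddy theorem [KP], and the Cohen–May–Taylor maps. The height is then bounded by induction on $n$, using Dyer–Lashof operations, Newton polynomials and exact sequences of Hopf algebras. For $p$ odd and $n$ even, Serre's splitting of $\Omega S^n$ is also needed.

For $p=2$, more is known about the ring structure through Hưng's detection theorem, proved in [BCCLZ], and through the Hopf ring of the symmetric groups [GSS]. These results also rest on the Dyer–Lashof description of homology. I know of no earlier proof of Theorem A that avoids it.

### What is new

The contribution is the proof of Theorem A. Let $\rho\colon H^*(S_k)\to H^*(B(n,k))$ be the natural map. There are two steps.

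1. **Every class has the form $\rho(y)+z$ with $z^p=0$** (Section 3). In the cell complex we use, this is immediate, with $z=0$, if $p=2$ or $n$ is odd. In the remaining case, expanding a Pfaffian writes $z$ as a sum of transfers of square-zero classes.
2. **If $y$ has positive degree, then $\rho(y)^q=0$** (Section 4). For $k=p$ this holds for dimension reasons. For general $k$, the class $y$ is a $p$-th power plus terms controlled by the case $k=p$, so we can induct on its degree.

The surjectivity of $\rho$ is known for $p=2$ by a cellular argument [F, V], and for odd $n$ by [Co]. Our cells are a variant of those of Fox and Neuwirth (see [GS]). The use of the wreath product transfer in step 2 is inspired by [KP].

Section 5 deduces Theorem B by the method of [CH, BCLZ]. It includes a proof of the required nonvanishing of an Euler class, which takes a few lines in our complex.

## 2. Two standard tools

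Write $H^*_L(X)=H^*(EL\times_LX)$ for Borel cohomology. The map $x\mapsto x^p$ is additive on any mod $p$ cohomology ring, so it suffices to prove Theorem A for homogeneous classes. Beyond basic algebraic topology, we use the following two facts.

**Transfer** [A, Chapter 4]. For finite groups $L\le G$ and a $G$-space or $G$-pair $X$, there is a natural map $\operatorname{tr}_L^G\colon H^*_L(X)\to H^*_G(X)$ with $\operatorname{tr}_L^G(x|_L)=[G:L]\,x$. It commutes with connecting maps and with Steenrod operations. In degree $j$, the $p$-th power is $Sq^j$ if $p=2$, and is $\mathcal P^{j/2}$ or zero if $p$ is odd. Hence
$$\operatorname{tr}(x^p)=(\operatorname{tr}x)^p.\tag{1}$$

**Wreath products** [N], [E, Chapter 5], [SE, Chapter VII]. Let $Q\le S_m$ be a $p$-group. Let $a_1,\dots,a_m\in H^*(Z)$ be homogeneous classes on a space $Z$, with $a_i$ depending only on the $Q$-orbit of $i$. The tensor product of representing cocycles defines Steenrod's class
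$$[a_1,\dots,a_m]\in H^*_Q(Z^m),$$
which lifts $a_1\times\dots\times a_m$. This class is natural in $Z$ and entrywise multiplicative up to sign. It is $0$ if some entry is $0$, and it is $1$ if all entries are $1$.

If $P\le S_m$ is a $p$-group and $Z$ is a connected CW complex of finite type, then $H^*_P(Z^m)$ is spanned by the classes
$$\operatorname{tr}_Q^P\big(\beta\cdot[a_1,\dots,a_m]\big),\qquad Q\le P,\quad \beta\in H^*(Q),\tag{2}$$
in which each $a_i$ is $1$ or has positive degree. This follows from Shapiro's lemma and Nakaoka's isomorphism $H^*_P(Z^m)\cong H^*(P;H^*(Z)^{\otimes m})$, because $H^*(Z)^{\otimes m}$ is a permutation module. No sign characters occur, since $P$ is a $p$-group.

## 3. Reduction to classes from the symmetric group

Put $G=S_k$ and $F=F(n,k)$. Split off the last coordinate of each point:
$$V=(\mathbb R^n)^k=U\times\mathbb R^k,\qquad U=(\mathbb R^{n-1})^k.$$
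The $a$-th point is written $(u_a,h_a)$, with $u_a\in\mathbb R^{n-1}$ and $h_a\in\mathbb R$.

### Cells

Consider the hyperplanes in $U$ on which two of the $u_a$ have the same $i$-th coordinate, for $1\le i\le n-1$. They cut $U$ into relatively open convex *faces*, of codimension at most $(n-1)(k-1)$. A face records, for each $i$, the weak ordering of the $i$-th coordinates.

A face $\sigma$ partitions $\{1,\dots,k\}$ into *blocks*, with $a$ and $b$ in the same block if $u_a=u_b$ on $\sigma$. The stabilizer $G_\sigma$ is the product of the symmetric groups of the blocks, and it fixes $\sigma$ pointwise.

A component of $F\cap(\sigma\times\mathbb R^k)$ is specified by ordering the $h_a$ within each block. Thus **these components are convex, and $G_\sigma$ permutes them simply transitively.**

### Cochains

For an open set $X\subset V$, let $X_j$ be the open subset of $X$ lying over faces of codimension at most $j$. Choose a coorientation of each face $\sigma$, with Thom class $[\sigma]$. The Thom isomorphism gives
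$$H^i(X_j,X_{j-1})=\bigoplus_{\operatorname{codim}\sigma=j}H^{i-j}\big(X\cap(\sigma\times\mathbb R^k)\big)\cdot[\sigma].\tag{3}$$
Put $C^j(X)=H^j(X_j,X_{j-1})$, with the usual coboundary $\delta$ of a triple.

Suppose that $X$ is invariant under $L\le G$. Since (3) vanishes for $i<j$, the group $H^i_L(X_j,X_{j-1})$ is zero for $i<j$ and equals $C^j(X)^L$ for $i=j$.

An invariant cocycle $f\in C^j(X)^L$ therefore gives a class in $H^j_L(X_j)$. This class extends over $X_{j+1}$ because $\delta f=0$. By the vanishing just noted, there are no further obstructions and no choices, so we obtain a class
$$\langle f\rangle\in H^j_L(X).$$
The construction commutes with restriction to invariant open subsets. It also commutes with transfer, which on invariant cochains is the sum over cosets.

For $X=F$, the components in (3) are convex and are freely permuted by $G$. So $H^*_G(F_j,F_{j-1})$ is concentrated in degree $j$. As for cellular cohomology, $f\mapsto\langle f\rangle$ then gives an isomorphism
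$$H^*\big(C^*(F)^G\big)\cong H^*(B(n,k)).\tag{4}$$
In particular,
$$H^j(B(n,k))=0\qquad\text{for } j>(n-1)(k-1).\tag{5}$$

Let $T\subset\mathbb R^k$ be the set where all the $h_a$ are distinct. Let $R=H^0(T)$, the space of $\mathbb F_p$-valued functions of the ordering of $h_1,\dots,h_k$. By (3), the inclusions $V\supset F\supset U\times T$ induce inclusions of $G$-complexes
$$C^*(V)\ \subset\ C^*(F)\ \subset\ R\otimes C^*(V).$$
An element $\sum_\sigma\varphi_\sigma\otimes[\sigma]$ lies in $C^*(F)$ exactly when each $\varphi_\sigma$ depends only on the orderings within the blocks of $\sigma$. It lies in $C^*(V)$ exactly when each $\varphi_\sigma$ is constant.

### Invariant cochains

Let $f=\sum\varphi_\sigma\otimes[\sigma]\in C^*(F)^G$. A transposition $\tau\in G_\sigma$ fixes $\sigma$ pointwise and has determinant $(-1)^{n-1}$ on $U$. It therefore multiplies $[\sigma]$ by $(-1)^{n-1}$, and so
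$$\tau\varphi_\sigma=(-1)^{n-1}\varphi_\sigma .\tag{6}$$
If $p=2$ or $n$ is odd, transitivity of $G_\sigma$ makes $\varphi_\sigma$ constant. Hence
$$C^*(F)^G=C^*(V)^G\qquad\text{if $p=2$ or $n$ is odd.}\tag{7}$$

For the remaining case we need two facts about signs. Put $s_{ab}=\operatorname{sgn}(h_b-h_a)\in R$. A *matching* $M$ is a set of disjoint pairs $\{a<b\}$ in $\{1,\dots,k\}$. Put
$$s_M=\prod_{\{a<b\}\in M}s_{ab},\qquad s_\emptyset=1.$$

**Lemma 1.** *Let $p$ be odd.*

*(a) For $S\subset\{1,\dots,k\}$, the function $\varepsilon_S=\prod_{a<b\text{ in }S}s_{ab}$ is a linear combination of the $s_M$, with $M$ a matching inside $S$.*

*(b) The functions $s_M$ are linearly independent.*

Part (a) is an identity of de Bruijn [dB], and (b) also follows from [VG]. We include the proofs.

*Proof.* (a) If $|S|$ is even, then $\varepsilon_S=\operatorname{Pf}(s_{ab})_{a,b\in S}$, because both sides are alternating and equal $1$ when the $h_a$ are increasing. Now expand the Pfaffian. If $|S|$ is odd, first adjoin an extra coordinate larger than all the others.

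(b) Suppose that $\sum\lambda_{M'}s_{M'}=0$, and let $M$ be maximal under inclusion with $\lambda_M\ne0$. Choose an ordering in which the two members of each pair of $M$ are adjacent. Swapping such a pair changes the sign attached to that pair and to no other.

Multiply the relation by $s_M$, and sum over the $2^{|M|}$ orderings obtained by these swaps. Every term with $M'\not\supset M$ cancels. This leaves $2^{|M|}\lambda_M=0$, a contradiction. ∎

**Proposition 2.** *For $n\ge2$, every $x\in H^j(B(n,k))$ has the form $\rho(y)+z$, with $y\in H^j(S_k)$ and $z^p=0$.*

*Proof.* By (4), $x=\langle f\rangle$ for an invariant cocycle $f=\sum\varphi_\sigma\otimes[\sigma]$. Since $V$ is contractible, $\rho$ is the restriction map $H^*_G(V)\to H^*_G(F)$. So if $p=2$ or $n$ is odd, (7) gives the result with $z=0$.

Let $p$ be odd and $n$ even. By (6), $\varphi_\sigma$ is a scalar multiple of $\prod_S\varepsilon_S$, where $S$ runs over the blocks of $\sigma$. Lemma 1(a) gives
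$$f=\sum_Mf_M,\qquad f_M\in s_M\otimes C^j(V),$$
where $f_M$ involves only faces on which $u_a=u_b$ for all $\{a,b\}\in M$. In particular, $f_M\in C^j(F)$.

By Lemma 1(b), the subcomplexes $s_M\otimes C^*(V)$ form a direct sum, and $G$ permutes them as it permutes matchings. Hence $\delta f_M=0$ and $gf_M=f_{gM}$ for $g\in G$. Writing $G_M$ for the stabilizer of $M$, we get
$$x=\langle f_\emptyset\rangle+\sum_M\operatorname{tr}_{G_M}^G\langle f_M\rangle,$$
where the sum runs over representatives of the orbits of nonempty matchings. The first term lies in the image of $\rho$, since $f_\emptyset\in C^j(V)^G$. By (1), it remains only to show that $\langle f_M\rangle^2=0$ in $H^*_{G_M}(F)$ for $M\neq\emptyset$.

Let $D\subset F$ be the closed set on which every pair of $M$ is vertical, meaning that $u_a=u_b$. The cochain $f_M$ restricts to zero on $F\setminus D$, and hence so does $\langle f_M\rangle$.

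Choose a rotation $r\in SO(n)$ that does not preserve the vertical axis. It acts on $F$ by a map equivariantly homotopic to the identity, so $\langle f_M\rangle$ also vanishes on $F\setminus rD$. Since $M\ne\emptyset$, we have $D\cap rD=\emptyset$. Thus $\langle f_M\rangle$ vanishes on each of two invariant open sets that cover $F$, and its square is zero. ∎

## 4. Classes from the symmetric group

**Proposition 3.** *With $n$ and $q$ as in Theorem A, $\rho(y)^q=0$ for every $y\in H^j(S_k)$ with $j>0$.*

*Proof.* **Step 1: the case $k=p$.** If $p=2$, then $jq\ge n$, and (5) applies.

Let $p$ be odd. If $j$ is odd, then $y^2=0$. If $j=2i$, then $H^j(S_p)$ embeds in the invariants of $H^{2i}(\mathbb Z/p)$ under $\mathbb F_p^\times$, where $\lambda$ acts by $\lambda^i$. So $y\ne0$ forces $j\ge2(p-1)$. Then $jq\ge n(p-1)$, and (5) applies again.

**Step 2: a wreath product.** For general $k$, put $m=\lfloor k/p\rfloor$. We may assume $m\geq1$, since otherwise $H^{>0}(G)=0$. Arrange $mp$ of the $k$ letters in $m$ rows of length $p$. Let $P$ be a Sylow $p$-subgroup of $S_m$, and put
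$$K=(S_p)^m\rtimes P\ \le\ G.$$
Here each copy of $S_p$ permutes the letters of one row, and $P$ permutes the rows. The index $[G:K]$ is prime to $p$, because $v_p(k!)=m+v_p(m!)$. Let $\rho_K\colon H^*(K)\to H^*_K(F)$ be the natural map. We claim that
$$w\in H^*(K),\quad w|_P=0\qquad\Longrightarrow\qquad\rho_K(w^q)=0.\tag{8}$$

Put $Z=BS_p$ and $Y=ES_p\times_{S_p}F(n,p)\simeq B(n,p)$, and let $\pi\colon Y\to Z$ be the projection. Recording each row separately gives a $K$-map $F\to F(n,p)^m$. Therefore $\rho_K$ factors through
$$(\pi^m)^*\colon\ H^*(K)=H^*_P(Z^m)\longrightarrow H^*_P(Y^m)=H^*_K\big(F(n,p)^m\big).$$

Among the spanning classes (2), those with all $a_i=1$ are inflated from the quotient $P$ of $K$. The others restrict to zero on the subgroup $P$, by naturality for the inclusion of a point in $Z$. Inflation followed by restriction is the identity of $H^*(P)$. Hence $w$ is a sum of classes (2) in which some $a_i$ has positive degree.

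By (1), the $q$-th power of such a class maps to
$$\pm\operatorname{tr}_Q^P\big(\beta^q\cdot[\pi^*a_1^q,\dots,\pi^*a_m^q]\big)\in H^*_P(Y^m).$$
One entry vanishes by Step 1, so this class is zero. This proves (8).

**Step 3: $y|_P$ is a $p$-th power.** The subgroup $P$ is the diagonal of a subgroup $P^p\le G$ that acts on the $p$ columns independently. The cyclic shift $\gamma$ of the columns lies in $G$. So the restriction of $y$ to $H^*(P^p)=H^*(P)^{\otimes p}$ is $\gamma$-invariant. In terms of a homogeneous basis $\{b\}$ of $H^*(P)$, this restriction therefore has the form
$$\sum_b\lambda_b\,b^{\otimes p}+(1+\gamma+\dots+\gamma^{p-1})\,v .$$
On the diagonal, the last term becomes $p\cdot v|_P=0$. Thus $y|_P=e^p$ with $e=\sum\lambda_bb$. Either $e=0$ or $e$ has degree $j/p$.

**Step 4: induction on $j$.** Inflate $e$ to $K$ and put $w=y|_K-e^p$. Then $w|_P=0$. Transferring to $G$ and using (1) gives
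$$[G:K]\,y=\operatorname{tr}_K^Gw+\big(\operatorname{tr}_K^Ge\big)^p .$$
Apply $\rho$ and raise to the $q$-th power. The first term on the right becomes $\operatorname{tr}_K^G\rho_K(w^q)$, which vanishes by (8). The second vanishes by induction, because $\operatorname{tr}_K^Ge$ is zero or has positive degree $j/p<j$. Since $[G:K]$ is invertible mod $p$, we conclude that $\rho(y)^q=0$. ∎

**Proof of Theorem A.** Let $x$ be homogeneous of positive degree, and write $x=\rho(y)+z$ as in Proposition 2. Then $x^q=\rho(y)^q+z^q=0$ by Proposition 3. ∎

## 5. Complex $k$-regular maps

Let $p$ be odd, $d=p^t$ with $t\geq 1$, and $n=2d-1$. Let $\xi_k=F\times_G\mathbb C^k$ be the permutation bundle over $B(n,k)$. It is the sum of a trivial line and the bundle $\zeta_k$ associated with $W=\mathbb C^k/\text{diagonal}$.

The next lemma is essentially known, and so is the binomial argument that proves it; see [F, V, BZ, KHA] and [BCLZ, Theorem 4.1].

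**Lemma 4.** *If $k$ is a power of $p$, then $c_{k-1}(\zeta_k)^{d-1}\ne0$ in $H^*(B(2d-1,k))$.*

*Proof.* We may assume $k>1$. Identify $U$ with $(\mathbb C^{d-1})^k$. The diagonal $\Delta\subset U$ is the only face of codimension $j=2(d-1)(k-1)$. Its normal representation $W^{\oplus(d-1)}$ is complex, so $G$ fixes $[\Delta]$. By construction, $\langle[\Delta]\rangle\in H^j_G(V)$ is the image of the equivariant Thom class, that is, the Euler class $c_{k-1}(W)^{d-1}$.

Since $n$ is odd, by (4) and (7) it suffices to show that $\delta$ vanishes on $C^{j-1}(V)^G$. This group is spanned by the orbit sums $\sum_{g\in G/G_\sigma}g[\sigma]$. A face $\sigma$ of codimension $j-1$ has exactly two blocks, say of sizes $i$ and $k-i$ with $0<i<k$. As $G$ acts trivially on $C^j(V)=\mathbb F_p\cdot[\Delta]$, the coboundary of its orbit sum is
$$\binom ki\,\delta[\sigma]=0,$$
because $k$ is a power of $p$. ∎

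**Proof of Theorem B.** Theorem A with $q=d$ shows that the total Chern class satisfies
$$c(\xi_k)^d=1+\big(c(\xi_k)-1\big)^d=1.$$
Hence $c(\xi_k)^{-1}=c(\xi_k)^{d-1}$.

Write $k=k_1+\dots+k_\alpha$ as a sum of $\alpha=\alpha_p(k)$ powers of $p$. Placing configurations in $\alpha$ disjoint open balls gives a map
$$\prod_iB(n,k_i)\longrightarrow B(n,k)$$
that pulls $\xi_k$ back to $\prod_i\xi_{k_i}$. Since $\zeta_{k_i}$ has rank $k_i-1$, the component of $c(\xi_k)^{d-1}$ in degree $2(d-1)(k-\alpha)$ pulls back to
$$c_{k_1-1}(\zeta_{k_1})^{d-1}\times\dots\times c_{k_\alpha-1}(\zeta_{k_\alpha})^{d-1}.$$
This is nonzero by Lemma 4 and the Künneth formula. So $c(\xi_k)^{-1}$ is nonzero in degree $2(d-1)(k-\alpha)$.

A complex $k$-regular map on $\mathbb C^d$ restricts to one on $\mathbb R^{2d-1}$, so let $\psi\colon\mathbb R^{2d-1}\to\mathbb C^N$ be complex $k$-regular. The formula
$$(x_1,\dots,x_k;\lambda_1,\dots,\lambda_k)\longmapsto\sum_a\lambda_a\psi(x_a)$$
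embeds $\xi_k$ in the trivial bundle of rank $N$. The quotient bundle has rank $N-k$ and total Chern class $c(\xi_k)^{-1}$. Therefore $N-k\ge(d-1)(k-\alpha)$, which is the claimed bound $N\ge d(k-\alpha)+\alpha$. ∎
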